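# Orthogonal bases, $U_q\mathfrak g$, and the Clebsch–Gordan transform for the classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decompose the tensor product of any two irreducible representations of a compact classical group by a quantum circuit of size polynomial in the rank and the highest weights. Every multiplicity space receives an orthonormal basis, indexed in type $A$ by Littlewood–Richardson tableaux. The bases are carried from $q=0$ to $q=1$ through the quantized enveloping algebra. This also gives the Schur transform for the symplectic groups.

## 1. Introduction

We show that a quantum computer can efficiently decompose $V(\lambda)\otimes V(\mu)$ into irreducible summands, for arbitrary $\lambda$ and $\mu$ and for each of the four classical series. The obstacle is the old multiplicity problem of the unitary groups, cf. [BL]. A constituent may occur many times, and no subgroup of the diagonal group distinguishes its copies. For partitions with $n$ boxes in all, the multiplicity can be as large as $2^{n/2-O(\sqrt n)}$ [PPY], so orthogonalizing a list of copies is out of the question.

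Let $K$ be $SU(r+1)$, $Spin(2r+1)$, $Sp(2r)$ or $Spin(2r)$, with simple roots $\alpha_i$. Write $\langle\mu,i\rangle=\langle\mu,\alpha_i^\vee\rangle$, and $|\lambda|=\sum_i\langle\lambda,i\rangle$ for dominant $\lambda$. Let $B(\lambda)$ be the crystal of $V(\lambda)$, and let $LR(\lambda,\mu)$ be the set of highest weight elements of $B(\lambda)\otimes B(\mu)$. Both will be sets of words, recognizable in classical polynomial time. In type $A$ they encode the semistandard and the Littlewood–Richardson tableaux.

Call an isometry *efficient* if quantum circuits approximate it within $\varepsilon$ in operator norm, with work registers returned to zero, and if their size and construction time are polynomial in $\log(1/\varepsilon)$ and the stated parameters.

**Theorem 1.1.** *There are orthonormal weight bases $(v_b)_{b\in B(\lambda)}$ of the $V(\lambda)$, and $K$-equivariant isometries*
$$\varphi_c:V(\operatorname{wt}c)\to V(\lambda)\otimes V(\mu),\qquad c\in LR(\lambda,\mu),$$
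*whose images are mutually orthogonal and span the product, with the following property. If $v_{b'}\otimes v_{b''}$ is stored as $|b',b''\rangle$, then the Clebsch–Gordan transform*
$$|\lambda,\mu\rangle\otimes\varphi_c(v_b)\longmapsto|\lambda,\mu,c,b\rangle\qquad(|\lambda|,|\mu|\le m)$$
*is efficient in the parameters $r$ and $m$.*

For a group of bounded rank all the dimensions are polynomial in $m$ and linear algebra suffices. The exceptional groups therefore present no problem of this kind.

**Corollary 1.2.** *The Schur transform of $(\mathbb C^{2r})^{\otimes n}$ under $Sp(2r)$ is efficient in $r$ and $n$. The action of a given $g\in Sp(2r)$ on $V(\lambda)$, in the basis $(v_b)$, is efficient in $r$ and $|\lambda|$.*

**Theorem 1.3.** *For polynomial representations of $U(d)$ whose partitions have $n$ boxes in all, the Clebsch–Gordan transform is efficient in $n$ and $\log d$.*

Bacon, Chuang and Harrow [BCH] constructed the transform for $U(d)$ when the second factor is the defining representation, and obtained their Schur transform by iterating it. Nguyen [N] and Grinko, Burchardt and Ozols [GBO] treated the dual of that representation. Krovi [Kr] and Burchardt et al. [Bu] reduced the dependence of the Schur transform on $d$ to $\log d$. By composing such transforms one can extract the label and the state of an irreducible constituent from any product of representations of $U(d)$. This leaves the multiplicity space without a basis, as a subspace of a generally much larger register. For $Sp(2r)$ there is a further difficulty: the branching rule has multiplicities, and Molev's basis [M] is not orthogonal. We know of no earlier efficient circuit which resolves the multiplicities for $U(d)$, or which performs the symplectic Schur transform.

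Berg [Be] comes closer to our method. She deformed the circuit of [BCH] to a family depending on $q$, which at $q=0$ is Robinson–Schensted insertion, in accordance with [DJM]. She left open whether the size of such a family can be polynomial in $\log d$. We return to this in §6.

Our starting point is the construction of Gerstenhaber and Schaps [GS]. They build an orthogonal basis in tensor space one factor at a time, beginning with $sl_2$, and observe that it survives quantization with only $q$-numbers as denominators. They use this to split the Hecke algebra. For us the point is that $q$-numbers stay away from zero on the whole segment $0\le q\le1$. At $q=0$ the multiplicity problem is solved by Kashiwara's crystals [K1]. We carry that solution to $q=1$ by Kato's adiabatic transport [Ka], a use of adiabatic paths in the spirit of Aharonov and Ta-Shma [AT]. What has to be proved is that the subspaces being transported can be recognized efficiently, uniformly in $q$. Lemma 3.2 reduces this to rank one.

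## 2. Some elementary representation theory of $U_qsl_2$

Let $0<q\le1$. Set $a_{q^2}=1+q^2+\dots+q^{2a-2}$ for $a\ge0$, and $[a]=(q^a-q^{-a})/(q-q^{-1})$, with $[a]=a$ when $q=1$. All modules are finite-dimensional weight modules with an inner product in which the weight spaces are orthogonal and $E^*=F$. On a product of vectors of weights $a$ and $b$ we put
$$E(u\otimes w)=q^{-b/2}Eu\otimes w+q^{a/2}u\otimes Ew,\tag{1}$$
and likewise for $F$. Every module is an orthogonal sum of *strings*. A string has an orthonormal basis $e^l_0,\dots,e^l_l$, where $e^l_j$ has weight $l-2j$ and
$$Fe^l_j=\sqrt{[j+1][l-j]}\;e^l_{j+1}.$$
Write $V$ for the string with $l=1$, and $x,y$ for its basis. We denote tensor products of vectors by concatenation.

The following familiar formulas are the inductive step of [GS] in two variables, normalized and with the new letter on the right.

**Lemma 2.1.** *Put*
$$c_j=\sqrt{\frac{(l+1-j)_{q^2}}{(l+1)_{q^2}}},\qquad s_j=q^{\,l+1-j}\sqrt{\frac{j_{q^2}}{(l+1)_{q^2}}}.$$
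*The product of the string $(e^l_j)$ with $V$ is the orthogonal sum of the strings*
$$e^{l+1}_j=c_j\,e^l_jx+s_j\,e^l_{j-1}y\qquad(0\le j\le l+1),$$
$$e^{l-1}_{j-1}=-s_j\,e^l_jx+c_j\,e^l_{j-1}y\qquad(1\le j\le l).$$

*Proof.* Apply $F$ repeatedly to $e_0^lx$ and normalize. All coefficients are non-negative. By (1), the coefficient $\gamma_j$ of $e^l_jx$ satisfies $[l+1-j]\gamma_{j+1}^2=q^{-1}[l-j]\gamma_j^2$, so $\gamma_j=c_j$. Since $c_j^2+s_j^2=1$, the other coefficient is $s_j$. The second family spans the orthogonal complement, and its signs are verified on the coefficient of $e^l_{j+1}x$ after applying $F$. $\square$

Iterating, we obtain an orthonormal basis of $V^{\otimes n}$ indexed by the sequence of successive values of $l$ together with the final $j$. Each step of the change of basis rotates one qubit, with cosine $c_j$ and sine $s_j$, under the control of $l$ and $j$.

At $q=0$ we have $(c_j,s_j)=(1,0)$ for $j\le l$ and $(0,1)$ for $j=l+1$. The strings then consist of words. They are the strings of Kashiwara's tensor product rule, in which adjacent pairs $xy$ are successively bracketed off.

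By a *$q$-circuit* we mean a product of polynomially many gates of two kinds. The first are reversible classical gates independent of $q$. The second are the controlled rotations just described, with $l\le n$ and with parameter $q$ or $q^2$.

**Lemma 2.2.** *A $q$-circuit $W(q)$ is smooth on $[0,1]$, the norms of $W'$ and $W''$ are polynomially bounded, and $W(0)$ is a signed permutation matrix. With $q$ supplied in a register, $W(q)$ is efficient, and $W'(q)$ divided by a suitable polynomial is a block of an efficient unitary.*

*Proof.* For $1\le a\le n+1$, the polynomial $a_{q^2}$ is at least $1$ on $[0,1]$, and its first two derivatives are polynomially bounded. The same bounds on derivatives therefore hold for $c_j$ and $s_j$. These functions and their derivatives are computable to any precision in polynomial time.

By Leibniz's rule, $W'$ is a sum of polynomially many products. In each, one gate is replaced by a controlled $2\times2$ matrix of polynomial norm. After scaling, such a matrix is a block of a controlled two-qubit gate. Sums and products of blocks are formed in the standard way [GSLW]. $\square$

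## 3. The case of arbitrary rank

Let $\mathfrak g$ be the complexified Lie algebra of $K$. Give the short roots squared length $2$, and put $d_i=\|\alpha_i\|^2/2$ and $q_i=q^{d_i}$. Write $[a]_i$ for $[a]$ with parameter $q_i$. For each $i$, the generators $E_i,F_i$ of $U_q=U_q\mathfrak g$ act as in §2 with parameter $q_i$. For $q=1$ we mean $U\mathfrak g$, whose modules are unitary representations of $K$. For every $q\in(0,1]$ the simple modules $V_q(\lambda)$ have the classical characters. We say that $V_q(\lambda)$ has *type* $\lambda$.

A minuscule module has an orthonormal basis of *letters* $x_\epsilon$, with $\epsilon$ running over one orbit of the Weyl group. Here $E_ix_\epsilon=x_{\epsilon+\alpha_i}$ if $\langle\epsilon,i\rangle=-1$, and $E_ix_\epsilon=0$ otherwise. We use the vector representation in types $A,C,D$ and the spin representations in types $B,D$. A letter occupies $O(r)$ bits, and $\|\epsilon\|^2\le r$.

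Throughout, $X$ is a tensor product of at most $n$ minuscule modules, and "polynomial" refers to $r$ and $n$. The Hilbert space $X$ and its basis of words do not depend on $q$, although the action does.

On any module, decomposed into strings for the index $i$, define isometries
$$R_i^+:e^l_j\mapsto e^l_0\otimes|j\rangle,\qquad R_i^-:e^l_j\mapsto e^l_l\otimes|j\rangle.$$
They move a vector to one end of its string and keep a *record* of where it was. They do not depend on the decomposition into strings, and they commute with module homomorphisms.

On $X$ they are given by $q$-circuits. Indeed, a word is determined by the $s_i$-orbits of its letters together with a word in $x,y$, which lists the signs of the non-zero $\langle\epsilon,i\rangle$. By (1), $E_i$ and $F_i$ act on the latter word alone, as in §2. We pass to the basis of that section, move $j$ to a new register, replace it by $0$ or $l$, and pass back.

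Fix a reduced word $(i_1,\dots,i_N)$ for the longest element of the Weyl group, so $N\le r^2$. Put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. An *upward sweep* applies $R^+_{i_1},\dots,R^+_{i_N}$ in this order, and a *downward sweep* does the same with the $R^-_i$.

At $q=0$, $R_i^+$ applies the Kashiwara operator $\tilde e_i$ as often as possible. One upward sweep then takes any word to the highest word of its connected component [K2, L]. For $q>0$ one sweep no longer suffices, but we shall see that polynomially many do.

We need the braid relations of the dynamical Weyl group, due to Tarasov and Varchenko [TV] for $q=1$ and to Etingof and Varchenko [EV] in general. On strings for the index $i$ put
$$A_i(a)\,e^l_j=(-1)^j\prod_{p=1}^j\frac{[a+l-2j+p]_i}{[a-p]_i}\;e^l_{l-j}.$$

**Lemma 3.1** ([TV, EV]). *Fix a weight space, of weight $\mu$, in a finite-dimensional module. For every sufficiently dominant integral weight $\kappa$, the restriction to this space of*
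$$A_{i_N}(\langle\kappa,\beta_N^\vee\rangle)\cdots A_{i_1}(\langle\kappa,\beta_1^\vee\rangle)$$
*is independent of the reduced word.* $\square$

In the notation of [EV] this product is $A_{w_0}(\kappa+\mu-\rho)$, up to a power of $q$ depending only on $\mu$. The specialization in the next proof is a form of the factorization of the extremal projector [AST].

Let $S_i$ send $e^l_0$ to $e^l_l$ and annihilate $e^l_j$ for $j>0$.

**Lemma 3.2.** *Let $0<q\le1$, and let $u\in V_q(\lambda)$ be a unit vector of dominant weight $\mu\ne\lambda$. Then*
$$\|S_{i_N}\cdots S_{i_1}u\|^2\le\frac N{N+1}.$$

*Proof.* The identities of Lemma 3.1 are rational in the numbers $q^{(\kappa,\alpha_i)}$, or in $\kappa$ if $q=1$. They hold on a Zariski dense set, hence wherever no denominator vanishes. Take $\kappa=-\mu-\rho$, and put
$$m_k=\langle\mu,\beta_k^\vee\rangle\ge0,\qquad t_k=\langle\rho,\beta_k^\vee\rangle\ge1.$$
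The $k$th factor, which we call $A_k$, is applied to vectors with $l-2j=m_k$. Its coefficient there is
$$(-1)^j\prod_{p=1}^j\frac{[t_k-p]_{i_k}}{[m_k+t_k+p]_{i_k}}.$$
No denominator vanishes. The coefficient is $1$ for $j=0$, has absolute value less than $1$ for $0<j<t_k$, and is $0$ for $j\ge t_k$. Thus $A_k$ is a contraction which agrees with $S_{i_k}$ on $\ker E_{i_k}$.

Since $t_1=1$, the factor $A_1$ annihilates the image of $F_{i_1}$. The reduced word can be chosen to begin with any index, so $A_N\cdots A_1$ annihilates the images of all the $F_i$. These span the weight space, because $\mu\ne\lambda$. Hence $A_N\cdots A_1u=0$.

Now put $u_k=S_{i_k}\cdots S_{i_1}u$ and $\delta_k^2=\|u_{k-1}\|^2-\|u_k\|^2$. Then $\delta_k$ is the norm of the component of $u_{k-1}$ orthogonal to $\ker E_{i_k}$. Therefore $A_ku_{k-1}=u_k+w_k$ with $\|w_k\|\le\delta_k$, and
$$0=A_N\cdots A_1u=u_N+\sum_kA_N\cdots A_{k+1}w_k.$$
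It follows that
$$\|u_N\|^2\le\Big(\sum_k\delta_k\Big)^2\le N\sum_k\delta_k^2=N\big(1-\|u_N\|^2\big).\qquad\square$$

For $k\ge1$ let $C_k(q)$ be the following $q$-circuit, of size polynomial in $r,n,k$. First record the weight. Then perform
$$L=(2N+2)(rn^2+2k)$$
*rounds*, each an upward sweep followed by a downward sweep. Finish with one more upward sweep.

Let $H_q(\lambda)\subset X$ be the space of highest weight vectors of weight $\lambda$. Choosing a unit highest weight vector in each $V_q(\lambda)$ identifies $X$ isometrically with $\bigoplus_\lambda V_q(\lambda)\otimes H_q(\lambda)$.

**Theorem 3.3.** *For $0<q\le1$, the isometry $C_k(q)$ differs in norm by at most $2^{-k}$ from an operator of the form*
$$u\otimes h\longmapsto h\otimes J_\lambda u,\qquad u\in V_q(\lambda),\ h\in H_q(\lambda).$$
*Here $J_\lambda$ is a contraction from $V_q(\lambda)$ to the space of records, and it is the same for all $X$ with at most $n$ factors.*

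*Proof.* Every step commutes with homomorphisms, so we may work in one copy of $V_q(\lambda)$. Let $J_\lambda u$ be the coefficient of the highest weight vector in $C_k(q)u$. Distinct records are orthogonal and may be treated as outcomes of measurements. We must show that the final weight differs from $\lambda$ with probability at most $4^{-k}$.

Given the records so far, the state has a definite weight $\mu$. Put $a=\langle\mu,i\rangle$. The outcome $j$ of $R_i^\pm$ determines $l=a+2j$, and the step increases $\|\mu\|^2$ by the non-negative integer $d_i(l^2-a^2)/2$. Call the step *quiet* if $l=|a|$. At most $\|\lambda\|^2\le rn^2$ steps are not quiet.

A quiet upward step replaces $\mu$ by $s_i\mu$ if $a<0$, and fixes it otherwise. These maps on weights satisfy the braid relations, so a quiet upward sweep ends at the dominant conjugate of $\mu$. In a quiet downward sweep starting from a dominant weight, every $a$ is non-negative and so every outcome is $j=0$. That sweep therefore applies $S_{i_N}\cdots S_{i_1}$. By Lemma 3.2, a round starting at a weight not conjugate to $\lambda$ is quiet with conditional probability at most $N/(N+1)$.

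Once the weight is conjugate to $\lambda$, its norm is maximal. All later steps are then quiet, and the last sweep ends at $\lambda$.

Let $Y$ count the rounds which either are not quiet or start at a conjugate of $\lambda$. Each round is counted with conditional probability at least $1/(N+1)$, and failure implies $Y\le rn^2$. The probability of failure is thus at most
$$2^{rn^2}\,\mathbb E\,2^{-Y}\le2^{rn^2}\Big(1-\frac1{2N+2}\Big)^L\le4^{-k}.\qquad\square$$

In particular, we can read the type of a vector by applying $C_k(q)$, copying the weight, and running the circuit backwards. This differs by at most $2^{1-k}$ from the isometry which appends $|\lambda\rangle$ to each vector of type $\lambda$.

## 4. Deformation from $q=0$

An interval of consecutive factors of $X$ is itself a module, and its isotypical projections are $U_q$-endomorphisms of $X$. For nested or disjoint intervals these projections commute.

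By a *condition* we mean a family of intervals, any two nested or disjoint, together with a polynomial-time predicate of their types and of the total weight. For $q>0$ let $\Pi(q)$ be the orthogonal projection on the subspace of $X$ where the condition holds. The condition also makes sense for a word, the type of a subword being the highest weight of its crystal component. Let $\Pi(0)$ be the projection on the span of the words which satisfy it.

**Lemma 4.1.** *The family $\Pi(q)$ is continuously differentiable on $[0,1]$. There are isometries $T_k(q)$, given by $q$-circuits of size polynomial in $r,n,k$, and a classically computable diagonal projection $P$, such that $\Pi_k=T_k^*PT_k$ satisfies*
$$\|\Pi-\Pi_k\|+\|\Pi'-\Pi_k'\|\le\operatorname{poly}(r,n,k)\,2^{-k/2}$$
*uniformly on $[0,1]$.*

*Proof.* Let $T_k$ record the total weight and read the types of the intervals, of which there are at most $2n$. Let $P$ test the predicate. For $q>0$, Theorem 3.3 gives $\|\Pi-\Pi_k\|\le8n2^{-k}$. At $q=0$ the circuit permutes basis vectors up to sign and reads the types of the subwords exactly, so $\Pi_k(0)=\Pi(0)$. The estimate thus holds on all of $[0,1]$.

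Put $f=\Pi_{k+1}-\Pi_k$. Then $\|f\|\le12n2^{-k}$, while $\|f''\|$ is polynomially bounded by Lemma 2.2. For $0<\tau\le\frac12$, Taylor's formula gives, in the supremum norm,
$$\|f'\|\le2\|f\|/\tau+\tau\|f''\|.$$
Take $\tau=2^{-k/2}$ for $k\ge2$ and sum over $k$. The derivatives $\Pi_k'$ converge uniformly at the stated rate. $\square$

Following Kato, define unitary operators $U(q)$ on $X$ by
$$U'=[\Pi',\Pi]\,U,\qquad U(0)=1.\tag{2}$$

**Proposition 4.2.** *The operator $U(1)$ preserves weights and is efficient. It carries the words satisfying the condition to an orthonormal basis of the image of $\Pi(1)$.*

*Proof.* Differentiating $\Pi^2=\Pi$ gives $\Pi'=\Pi\Pi'+\Pi'\Pi$ and $\Pi\Pi'\Pi=0$. With (2) this gives $(U^*\Pi U)'=0$, so $U(1)\Pi(0)U(1)^*=\Pi(1)$. The weight spaces do not depend on $q$ and are preserved by every $\Pi(q)$, hence by $U$.

Replacing the generator in (2) by the skew-adjoint operator $G_k=[\Pi_k',\Pi_k]$ changes $U(1)$ by at most the supremum of the difference of the generators. By Lemma 4.1 this is below $\varepsilon/2$ for some $k=O(\log(rn/\varepsilon))$.

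By Lemma 2.2, $G_k(q)/\alpha$ is a block of an efficient unitary and $\|G_k'\|\le\beta$, with $\alpha$ and $\beta$ polynomial. Under these hypotheses the truncated Dyson series method [LW, KSB] implements the evolution over $[0,1]$ within $\varepsilon/2$. The number of calls to that unitary, and of additional gates, is polynomial in $\alpha$, $\log(\beta/\varepsilon)$ and the number of qubits. $\square$

## 5. The Clebsch–Gordan transform

A word is a highest word exactly when all its initial segments have dominant weight. For each $\lambda$ we fix such a word $p_\lambda$ of weight $\lambda$.

For a spin weight it is a single letter. For the other fundamental weights $\omega_i$ it has letters of weights $\epsilon_1,\dots,\epsilon_i$ in types $A,C,D$, and letters of weights $\omega_r,\ \omega_i-\omega_r$ in type $B$. For general $\lambda$ we concatenate these words in order of increasing $i$. The length of $p_\lambda$ is at most $r|\lambda|$. Let $X_\lambda$ be the tensor product to which it belongs, and realize $B(\lambda)$ as its connected component.

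*Proof of Theorem 1.1.* On $X_\lambda$ impose the condition that each initial interval have as its type the weight of the corresponding segment of $p_\lambda$. Tensoring a simple module with a minuscule one is multiplicity free. For $q>0$ the condition therefore defines a single copy of $V_q(\lambda)$, which we take as our model of that module.

Crystal operators keep each initial segment of a word within its own component, so the words satisfying the condition are exactly those of $B(\lambda)$. Proposition 4.2 gives an efficient isometry
$$\Theta_\lambda:|b\rangle\mapsto v_b$$
onto $V(\lambda)=V_1(\lambda)$. This defines the basis. The vector $v_\lambda:=v_{p_\lambda}$ has weight $\lambda$, so it is a highest weight vector.

On $X=X_\lambda\otimes X_\mu$ impose the two conditions just described, and require further that the type of the whole of $X$ equal the total weight. For $q>0$ this defines the space of highest weight vectors of $V_q(\lambda)\otimes V_q(\mu)$. At $q=0$ it defines $LR(\lambda,\mu)$. We obtain an efficient isometry $|c\rangle\mapsto h_c$, where the $h_c$ form an orthonormal basis of the highest weight vectors of $V(\lambda)\otimes V(\mu)$.

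For $\nu=\operatorname{wt}c$, let $\varphi_c$ be the homomorphism with $\varphi_c(v_\nu)=h_c$. These are isometries, and their images are orthogonal and span the product.

It remains to pass from $h_c$ to $\varphi_c(v_b)$. Choose $n$, polynomial in $r$ and $m$, bounding the numbers of factors of $X$ and of every $X_\nu$ which occurs. Apply $C_k(1)$ to both $X$ and $X_\nu$, exchange the two sets of records, and run both circuits backwards. By Theorem 3.3, for $u,u'\in V(\nu)$ the first stage acts, up to $2^{1-k}$ in operator norm, as
$$\varphi_c(u)\otimes u'\longmapsto h_c\otimes v_\nu\otimes J_\nu u\otimes J_\nu u'.$$
Exchanging the records has the same effect here as exchanging $u$ and $u'$. The whole procedure therefore performs
$$\varphi_c(u)\otimes u'\longmapsto\varphi_c(u')\otimes u\tag{3}$$
within $2^{2-k}$ in operator norm, and clears the records.

Now start from $|\lambda,\mu,c,b\rangle$, keeping $\lambda$ and $\mu$ as controls.

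1. Compute $\nu=\operatorname{wt}c$ in a new register.
2. Apply the two isometries above to obtain $h_c\otimes v_b=\varphi_c(v_\nu)\otimes v_b$.
3. Apply (3) to obtain $\varphi_c(v_b)\otimes v_\nu$.
4. Apply $\Theta_\nu^{-1}$ to the last factor and erase the word $p_\nu$, which is computable from $\nu$.
5. Erase $\nu$, which is the type of $\varphi_c(v_b)$, by reversing the circuit that reads types.
6. Apply $\Theta_\lambda^{-1}\otimes\Theta_\mu^{-1}$.

Each circuit used is constructed in polynomial time from $\lambda,\mu,\nu$, so it can be run coherently under the control of those registers. All errors are in operator norm and add. The composite is the inverse of the required transform, and we run it backwards. $\square$

*Proof of Corollary 1.2.* Here $X_{\omega_1}=\mathbb C^{2r}$ and $\Theta_{\omega_1}=1$. Apply Theorem 1.1 with $\mu=\omega_1$, adjoining one factor at a time. The successive labels $c$ describe a sequence of partitions with at most $r$ rows, each differing from the preceding one by a box. This is the Schur transform. For the second assertion, $g$ acts as $\Theta_\lambda^{-1}(g\otimes\dots\otimes g)\Theta_\lambda$. $\square$

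Nothing in these arguments is special to the endpoint $1$. Stopping (2) at any efficiently computable $q_0\in(0,1]$, and using $C_k(q_0)$, gives the transform for $U_{q_0}$ with the same bounds.

## 6. The unitary and symmetric groups

For $U(d)$ and a partition $\lambda$, let $p_\lambda$ contain one segment $x_1\cdots x_i$ for each column of height $i$, including the columns of height $d$. Then $X_\lambda\otimes X_\mu$ and $X_\nu$ are both $(\mathbb C^d)^{\otimes n}$. The preceding proof is unchanged, and the $\varphi_c$ are equivariant for $U(d)$.

*Proof of Theorem 1.3.* We may suppose that $d>n$. By Jimbo's theorem [J], the commutant of $U_q$ on $(\mathbb C^d)^{\otimes n}$ is the Hecke algebra. As in [GS], its generators act on adjacent letters by
$$x_ax_a\mapsto q\,x_ax_a,\qquad x_ax_b\mapsto(q-q^{-1})x_ax_b+x_bx_a,\qquad x_bx_a\mapsto x_ax_b\qquad(a<b).$$
The isotypical projections of an interval are the central idempotents of its Hecke algebra, and these do not depend on $d$. An order-preserving relabeling of the letters therefore intertwines the projections defining $V_q(\lambda)$, for every $q$. By (2) it intertwines the $\Theta_\lambda$.

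The vectors $h_c$ and $v_\nu$ involve only the first $n$ letters and are the same for all $d>n$. Choose, for $d=n+1$, an element of the Hecke algebra carrying $v_\nu$ to $h_c$. It induces $\varphi_c$ for every $d>n$. Hence $\varphi_c$ also commutes with order-preserving relabeling.

Given $|b',b''\rangle$, record the set of letters which occur and relabel them in order as $1,2,\dots$. Apply the transform for $U(n+1)$ and restore the letters in $b$. Since weight is preserved, the recorded set can be recomputed from $b$ and erased. Only the relabeling involves $d$, and its cost is polynomial in $n$ and $\log d$. $\square$

This proof also works at any $q_0$. Iterating with $\mu=(1)$ gives a quantized Schur transform efficient in $n$ and $\log d$. That answers Berg's question, with $(v_b)$ in place of her Gelfand–Tsetlin basis.

At $q=1$ one may use the Gelfand–Tsetlin basis in Theorem 1.1 if one prefers it. The proof needs from $\Theta_\lambda$ only an efficient isometry onto our model of $V(\lambda)$ having a highest weight vector among its basis vectors, and the inverse of the transform of [BCH] provides one.

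Let $S^\nu$ be the simple $S_n$-module for the partition $\nu$. Iterating our transform gives it a real orthonormal basis adapted to $S_1\subset S_2\subset\cdots$, which is Young's orthogonal basis up to signs.

**Corollary 6.1.** *There is an $S_k\times S_{n-k}$-equivariant unitary map, efficient in $n$,*
$$\bigoplus_{\lambda,\mu}S^\lambda\otimes S^\mu\otimes\mathbb C\{c\in LR(\lambda,\mu):\operatorname{wt}c=\nu\}\longrightarrow S^\nu.$$

*Proof.* Take $d=n+1$. Decompose $(\mathbb C^d)^{\otimes n}$ once by the Schur transform. Decompose it again by the Schur transforms of the first $k$ and the last $n-k$ factors, followed by Theorem 1.1. The change from the second decomposition to the first commutes with $U(d)$, so it is the identity on $V(\nu)$ tensored with the required map. Apply it with $|p_\nu\rangle$ in the register for $V(\nu)$. $\square$

A small example shows how transport compares with the basis of [GS]. In $V^{\otimes3}$ the highest weight vectors of weight $1$ form a plane, with the orthonormal basis
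$$a=\frac{xyx-q\,yxx}{\sqrt{2_{q^2}}},\qquad b=\frac{2_{q^2}\,xxy-q^2(yxx+q\,xyx)}{\sqrt{2_{q^2}3_{q^2}}}.$$
At $q=0$ these are the highest words $xyx$ and $xxy$. If the condition prescribes the type of the first two factors, each line is transported separately, and we recover $a$ and $b$. If it does not, the plane is transported as a whole. Since $(b,a')=q^2/(2_{q^2}\sqrt{3_{q^2}})$, the resulting basis differs from $a,b$ by a rotation through the angle
$$\int_0^1\frac{q^2\,dq}{(1+q^2)\sqrt{1+q^2+q^4}}.$$
Thus one should not expect product formulas for our coefficients when multiplicities are present. The circuit has no need of them.

## 7. Afterword: Status of the multiplicity problem

Once the words $p_\lambda$ are fixed, equation (2) determines all our bases, including their signs. Orthogonal bases indexed by crystals also arise as eigenvectors of Gaudin Hamiltonians [HKRW]. To prepare those adiabatically one would need lower bounds for the gaps between eigenvalues inside a multiplicity space. We transport the whole space at once, and the only gap required is that of Lemma 3.2.

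Two questions are not settled here. First, our circuits are polynomial in the highest weights, which is the natural measure when the representations are carried by $n$ particles. We do not know whether they can be made polynomial in the logarithms of the weights. Second, the Kronecker product of two representations of $S_n$ escapes the method, because the Hecke algebra has no comultiplication of the kind we would need.
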